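\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\numberwithin{equation}{section}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Cx}{{\mathbb C}^{\times}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Qb}{{\mathbb Q}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\Ncal}{{\cal N}}
\newcommand{\Mcal}{{\cal M}}
\newcommand{\Kcal}{{\cal K}}
\newcommand{\Ecal}{{\cal E}}
\newcommand{\Dcal}{{\cal D}}
\newcommand{\Ocal}{{\cal O}}
\newcommand{\Zcal}{{\cal Z}}
\newcommand{\Zh}{\hat{Z}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Ell}{{\rm Ell}}
\newcommand{\e}[1]{\,{\bf e}\!\left[#1\right]}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Geometric Description of the Elliptic Genus\\
of a Noncompact Gepner-like Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

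\begin{abstract}
We express the elliptic genus of the Gepner-like model of a singular noncompact Calabi-Yau manifold $X$ through characteristic classes of $X$, to all orders in $q$ and including its non-holomorphic part. The result holds for every quasi-homogeneous isolated hypersurface singularity at finite distance, in every dimension $n\ge2$. The geometric input is the difference $\Mcal$ of two equivariant elliptic genera, one built from the virtual tangent bundle of $X$ and the other from a resolution. We prove a closed formula for $\Mcal$. The full elliptic genus, the continuum factor introduced by Yamaguchi, and the holomorphic anomaly are then given by the zeroth, first and second moments of $\Mcal$ for a single Gaussian measure. We also obtain a finite Landau-Ginzburg formula for the change of the elliptic genus between a smoothing and a resolution.
\end{abstract}

\section{Introduction}

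The correspondence between a compact Calabi-Yau hypersurface and a Landau-Ginzburg orbifold passes an exact test: the two sides have the same elliptic genus \cite{Wit,KYY,GM,BEHT,Lib}. A noncompact version of the correspondence was proposed in \cite{OV,GKP}. It relates the cone $X=\{F=0\}\subset\Cb^{n+1}$ to an orbifold of
\[
 \Rb_\phi\times S^1\times LG(W=F).
\]
When the cone is smoothed, the first two factors become the $\Ncal=2$ Liouville theory. One would like to have the same exact test in this case.

Extending \cite{ES00}, Yamaguchi \cite{Yam} constructed the model for products of minimal models, using only the continuous series. The elliptic genus then vanishes because of a fermion zero mode, but it contains a non-trivial factor $\Zh$. For Fermat polynomials with equal exponents, he observed that the $q^0$ term of $\Zh$ reproduces the primitive Hodge numbers of the base $X/\Cx$. The higher terms were left without an interpretation, and the vanishing cycles were not seen.

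The worldsheet side is now well understood. The discrete series was included in \cite{ES04}. The full genus $\Zcal$ was found to be a non-holomorphic completion of a mock Jacobi form \cite{Tro,ES10}, and it has been studied in noncompact Gepner models \cite{AT12} and written as a Poincar\'e series \cite{ES14}.

Less is known on the geometric side. Massless spectra have been compared with the geometry \cite{ES04,ABT}, but the geometric meaning of the genus was raised as a problem already for ALE spaces \cite{Tao}. Equivariant elliptic genera of these spaces were computed in \cite{HLM,Zhou}. They have poles in the equivariant parameters, and the regularized limits of \cite{Zhou} differ from the genera proposed in \cite{EST}. To our knowledge, no geometric formula for $\Zcal$, or for the whole of $\Zh$, has been given.

In this paper we give such formulas. Let $F$ have weights $w_j$ and degree $N$, with an isolated critical point and $a=\sum_jw_j-N>0$. No other condition is imposed on $F$. Let $u$ be the equivariant parameter of $\Cx$, and let $\Mcal(z,u)$ be the equivariant elliptic genus of the virtual tangent bundle of $X$ minus the equivariant Borisov-Libgober genus of $X$. Our main result is
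\begin{equation}
 (-1)^n\Zcal=\Mcal(z,0)-\av{\Mcal},\qquad
 (-1)^{n+1}\frac{\theta(z)}{\theta'(0)}\,\Zh=\sqrt{\frac{aN}{\tau_2}}\,\av{u\Mcal},
 \label{Intro}
\end{equation}
where, for real $z$,
\[
 \av{f}=\frac{aN}{\tau_2}\int_\Cb f(u)\,e^{-\pi aN|u|^2/\tau_2}\,d^2u .
\]
The second moment gives $\partial\Zcal/\partial\bar\tau$. We also prove that $\Mcal(z,0)$ is the difference between the elliptic genera of a smoothing and of a resolution, for any smoothable projective variety that contains the singularity, and we compute it in closed form.

The worldsheet genera of the Landau-Ginzburg and Liouville theories, and the orbifold prescription, are taken from the literature. Starting from these expressions, (\ref{Intro}) is a mathematical identity, and we prove it as such.

Three ideas in the proof come from elsewhere. Subtracting an actual class from a virtual one is the idea of the Milnor class \cite{PP,CMSS}. The cancellation of poles follows Liu's proof of the Witten rigidity theorem \cite{Liu}. Gaussian integrals of equivariant genera occur in the coset path integral \cite{Tro,ES10}, for ALF spaces \cite{HLM}, and for squashed toric manifolds \cite{GuM}. In the last two cases the width is a parameter of a deformed metric. Here it is fixed by the singularity, and $X$ need not be toric.

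Section \ref{Sec2} sets up the worldsheet quantities $\Zcal$ and $\Zh$. In section \ref{Sec3} we define $\Mcal$ and determine it. Section \ref{Sec4} contains the proof of (\ref{Intro}), the application to smoothings, and the computation of the Hodge numbers and the Witten index. The last section discusses what remains open. Our conventions and one lattice identity are given in Appendix A.

\section{The worldsheet theory of a quasi-homogeneous singularity}\label{Sec2}

Let $F(x_1,\dots,x_{n+1})$, $n\ge2$, be quasi-homogeneous of degree $N$ for coprime positive integer weights $w_j$, with an isolated critical point at the origin. We put
\[
 X=\{F=0\},\qquad r_j=\frac{w_j}{N},\qquad a=\sum_jw_j-N,\qquad r=\frac aN .
\]
The Landau-Ginzburg theory has $\hat c=n-1-2r$, so the background charge of $\Rb_\phi$ is given by $Q^2=2r$. The finite distance condition is $a>0$, and we assume it throughout. It says that the singularity of $X$ is rational \cite{Fle}. Since $X$ is Gorenstein, the singularity is then canonical.

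We write $\e{x}=e^{2\pi ix}$, $q=\e{\tau}$, $y=\e{z}$ and $\tau_2={\rm Im}\,\tau$, and we usually suppress $\tau$. The odd Jacobi theta function is $\theta$, and $\vartheta(z)=\theta(z)/\theta'(0)$. An element of $\Lambda=\Zb\tau+\Zb$ is written $\lambda=m\tau+b$. For an integer $c$, the spectral flow
\[
 s^{(c)}_\lambda f(z)=(-1)^{c(m+b)}q^{cm^2/2}y^{cm}f(z+\lambda)
\]
is an action of $\Lambda$, and $s^{(1)}_\lambda\vartheta=\vartheta$. We call $z$ generic if $z\notin\Qb\Lambda$.

\subsection{The full elliptic genus}

The genus of the Landau-Ginzburg theory is \cite{Wit,KYY}
\begin{equation}
 \Phi(z)=\prod_{j=1}^{n+1}\frac{\theta((1-r_j)z)}{\theta(r_jz)} .
\end{equation}
This function is entire. Indeed, $\prod_j(1-x^{N-w_j})/(1-x^{w_j})$ is the Poincar\'e polynomial of the Jacobian ring, so every positive integer divides at least as many of the $N-w_j$ as of the $w_j$. The value $\Phi(0)$ is the Milnor number $\mu$. From (\ref{ThetaShift}) we find
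\begin{equation}
 s^{(n-1)}_{N\lambda}\Phi=q^{aNm^2}y^{2am}\,\Phi .\label{PhiFlow}
\end{equation}

For $\kappa>0$, define
\begin{equation}
 A_\kappa(x)=\sum_{\lambda\in\Lambda}\frac{1}{x+\lambda}
 \exp\left[-\frac{\pi\kappa}{\tau_2}\left(x^2+2\bar\lambda x+|\lambda|^2\right)\right].
\end{equation}
Eguchi and Sugawara \cite{ES14} showed that the $SL(2)/U(1)$ cigar at level $k$ has elliptic genus $\vartheta(z)A_{1/k}(z)$, and that its $\Zb_N$ orbifold has elliptic genus $\vartheta(z)A_{N^2/k}(z/N)$. These expressions contain both the discrete and the continuous series. Our Liouville theory is this orbifold at $k=N/a$. The projection to integral $U(1)$ charges then gives \cite{KYY,ES04,AT12}
\begin{equation}
 \Zcal(z)=\frac1N\sum_{\lambda\in\Lambda/N\Lambda}
 s^{(n)}_\lambda\left[\vartheta(z)A_{aN}(z/N)\,\Phi(z)\right].\label{ZOrb}
\end{equation}
This prescription uses the compact theory only through $\Phi$, and we adopt it for every $F$. By (\ref{PhiFlow}), the sum inside $A_{aN}$ is a sum over spectral flows by $N\Lambda$. The two sums therefore combine into
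\begin{equation}
 \Zcal(z)=\sum_{\lambda\in\Lambda}s^{(n)}_\lambda
 \left[\frac{\vartheta(z)\Phi(z)}{z}\,e^{-\pi rz^2/\tau_2}\right].\label{ZSeries}
\end{equation}
Each term is entire in $z$, and the Gaussian factors in $A_{aN}$ make the convergence locally uniform.

\subsection{The continuum factor}

Expand $\Phi=\sum_\alpha\Phi_\alpha y^\alpha$. A momentum state of $S^1$ with $U(1)$ charge $P$ has conformal weight $P^2/4r$. If we keep only the continuous series and remove the free fields of $\Rb_\phi$, the fermions and the oscillators of $S^1$, the remaining trace is
\begin{equation}
 \Zh(z)=\sum_{m\in\Zb}s^{(n-1)}_{m\tau}
 \Bigg[\sum_\alpha\ \sum_{P+\alpha\in\Zb+\frac{n-1}2}
 (q\bar q)^{P^2/4r}\,y^{P+\alpha}\,\Phi_\alpha\Bigg].\label{ZhDef}
\end{equation}

For the models of \cite{Yam}, this is the function called $\Zh$ there. To see this in the notation of that paper, insert $I^{\bar\ell}_m(\tau,0)=\delta_{m,\bar\ell+1}-\delta_{m,-\bar\ell-1}$ into the right-moving blocks. The two terms are exchanged by the field identification, which cancels the factor $2^{-R}$. The right-moving sum over $b_0$ cancels the factor $1/N$. The left movers combine into $\Phi$, because the genus of each minimal model is $\sum L_{\ell\bar\ell}I^\ell_{\bar\ell+1}$ \cite{KYY}. The beta condition becomes the condition on $P+\alpha$. The left-moving sum over $b_0$, together with the sum inside the theta function, becomes the sum over $m$.

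Definition (\ref{ZhDef}) needs neither minimal models nor the parity condition imposed in \cite{Yam}. Poisson resummation in $P$ turns it into
\begin{equation}
 \vartheta(z)\Zh(z)=\sqrt{\frac r{\tau_2}}\ \sum_{\lambda\in\Lambda}s^{(n)}_\lambda
 \left[\vartheta(z)\Phi(z)\,e^{-\pi rz^2/\tau_2}\right].\label{ZhSeries}
\end{equation}

\section{Equivariant elliptic genera of the singular manifold}\label{Sec3}

We now turn to the geometry. We normalize the equivariant parameter $u$ so that $\partial/\partial x_j$ has Chern root $w_ju$.

\subsection{The two genera and their transformation laws}

The virtual tangent bundle of $X$ is $V=T\Cb^{n+1}|_X-\Ocal(X)|_X$. Its equivariant elliptic genus is
\begin{equation}
 G(z,u)=\frac{\theta(Nu)}{\theta(Nu-z)}\prod_{j=1}^{n+1}\frac{\theta(w_ju-z)}{\theta(w_ju)} .
 \label{GDef}
\end{equation}

Next, let $\pi:\Xt\to X$ be a $\Cx$-equivariant resolution which is an isomorphism away from the origin. We require the exceptional divisors $E_i$ to be smooth and to cross normally, and we write $K_{\Xt}=\pi^*K_X+\sum_id_iE_i$. The $d_i$ are non-negative integers. Let $\xi_1,\dots,\xi_n$ be the equivariant Chern roots of $T\Xt$, and let $e_i$ be the equivariant class of $E_i$. The equivariant Borisov-Libgober genus \cite{BL,Wae,MW} is
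\begin{equation}
 \Ell_X(z,u)=\sum_C\int_C\ \prod_{k_l=0}\xi_l\ \prod_{l=1}^n\frac{\theta(\xi_l-z)}{\theta(\xi_l)}
 \prod_i\frac{\theta(e_i-(d_i+1)z)\,\theta(z)}{\theta(e_i-z)\,\theta((d_i+1)z)} .\label{EllDef}
\end{equation}
Here $C$ runs over the components of the fixed locus, which lie in $\pi^{-1}(0)$ and are compact. On $C$, the root $\xi_l$ is $k_lu$ plus an ordinary Chern root, with $k_l\in\Zb$. The roots with $k_l=0$ are those of $TC$. For a crepant resolution the last product is $1$, and $\Ell_X$ is the usual equivariant genus of $\Xt$.

The function we need is the difference
\begin{equation}
 \Mcal(z,u)=G(z,u)-\Ell_X(z,u).
\end{equation}
It is meromorphic in $(\tau,z,u)$.

The holomorphic volume form $dx_1\cdots dx_{n+1}/dF$ has weight $a$, and its pullback has divisor $\sum_id_iE_i$. Hence
\begin{equation}
 \sum_l\xi_l+\sum_id_ie_i=au .\label{CY}
\end{equation}
Under $u\to u+\tau$, each factor of (\ref{EllDef}) is multiplied by a power of $y$, by (\ref{ThetaShift}). By (\ref{CY}) the exponents add up to $a$. The same is true of $G$, so
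\begin{equation}
 \Mcal(z,u+1)=\Mcal(z,u),\qquad \Mcal(z,u+\tau)=y^a\Mcal(z,u).\label{MShift}
\end{equation}

Let $\gamma\in SL(2,\Zb)$ have lower row $(c,c')$, and put $\omega=c\tau+c'$. We apply (\ref{ThetaMod}) to (\ref{EllDef}), after dividing the ordinary Chern roots by $\omega$. This rescaling does not change the integral, because its integrand contains the factor $\prod_{k_l=0}\xi_l$ of degree $\dim C$. The squares of the arguments in the numerator, minus those in the denominator, add up to
\[
 nz^2-2z\Big(\sum_l\xi_l+\sum_id_ie_i\Big)=nz^2-2auz .
\]
The function $G$ gives the same quadratic form. Therefore
\begin{equation}
 \Mcal\Big(\gamma\tau,\frac z\omega,\frac u\omega\Big)
 =\e{\frac{c\,(nz^2-2auz)}{2\omega}}\Mcal(\tau,z,u).\label{MMod}
\end{equation}

\subsection{Cancellation of the poles}\label{SecPoles}

Let $z$ be generic. We show in three steps that the only poles of $\Mcal$ in $u$ are those coming from the factor $\theta(Nu-z)$ of (\ref{GDef}).

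First, the factors $\theta(e_i-z)$ in (\ref{EllDef}) produce no poles. Put $\epsilon_i=\Ocal(E_i)-\Ocal$. Since the $E_i$ cross normally, the logarithmic tangent sheaf is a vector bundle of rank $n$, and its class in equivariant K-theory is $T\Xt-\sum_i\epsilon_i$. If $\eta_l$ are its Chern roots, then
\[
 \prod_l\theta(\xi_l-z)\prod_i\frac{\theta(-z)}{\theta(e_i-z)}=\prod_l\theta(\eta_l-z).
\]
The only denominators that still depend on $u$ are the $\theta(\xi_l)$ with $k_l\neq0$. Thus all the poles of $\Ell_X$ lie in $\Qb\Lambda$. The same holds for the poles of $G$ coming from $\theta(w_ju)$.

Second, $\Mcal$ is regular at every $u\in\Qb$. To prove this we write it as an index. For a virtual bundle $W$, put
\begin{align*}
 \phi_d(W)&=\bigotimes_{l\ge1}{\textstyle\bigwedge}_{-y^dq^{l-1}}W^*\otimes{\textstyle\bigwedge}_{-y^{-d}q^l}W,\\
 \Ecal(W)&=\phi_1(W)\otimes\bigotimes_{l\ge1}S_{q^l}(W+W^*),\qquad
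 \Dcal=\prod_i\frac{\phi_{d_i+1}(\epsilon_i)}{\phi_1(\epsilon_i)} .
\end{align*}
Choose an integer $D\ge1$ larger than all the $d_i$. The expressions $\Ecal(W)$ and $\Dcal$ are power series in $y$ and $p=q/y^D$ with constant term $1$, and $\Ecal$ takes sums to products. Let $\chi(W)$ be given by the holomorphic Lefschetz formula
\[
 \chi(W)=\sum_C\int_C\frac{{\rm ch}(W)\,{\rm Td}(C)}{{\rm ch}\bigwedge_{-1}N_C^*},
\]
where $N_C$ is the normal bundle of $C$. It is a rational function of $\zeta=\e{-u}$. The product formula (\ref{ThetaProd}) gives $y^{n/2}\Ell_X=\chi(\Ecal(T\Xt)\Dcal)$.

Since the singularity is rational, $R\pi_*\Ocal_{\Xt}=\Ocal_X$. The localization theorem \cite{Tho} then identifies $\chi(\Ocal)$ with the Hilbert series of $X$,
\[
 \chi(\Ocal)=\frac{1-\zeta^N}{\prod_j(1-\zeta^{w_j})} .
\]
The pullback of $V$ is a trivial virtual bundle with character $\sum_j\zeta^{-w_j}-\zeta^{-N}$. Hence $y^{n/2}G=\chi(\Ecal(V))$, and
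\begin{equation}
 y^{n/2}\Mcal=\chi\Big(\Ecal(V)\big[1-\Ecal(\delta)\Dcal\big]\Big),\qquad \delta=T\Xt-V .\label{MIndex}
\end{equation}

The classes $\delta$ and $\epsilon_i$ are represented by the equivariant complexes
\begin{equation}
 T\Xt\xrightarrow{\ d\pi\ }\Cb^{n+1}\xrightarrow{\ dF\ }\Cb,\qquad\qquad
 \Ocal\longrightarrow\Ocal(E_i),\label{Complexes}
\end{equation}
which are exact outside the compact set $\pi^{-1}(0)$. They therefore lift to $S^1$-equivariant K-theory with compact supports. This group is the reduced K-theory of the one-point compactification, so it is an ideal closed under duals and positive exterior powers. It follows that every coefficient of $1-\Ecal(\delta)\Dcal$ has compact support. For a class with compact support, the fixed point formula computes the equivariant index, which is a character of $S^1$ \cite{AS}. Thus every coefficient of (\ref{MIndex}) is a Laurent polynomial in $\zeta$, and its value at $\zeta=1$ is the ordinary index.

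Now let $\zeta_0$ be a root of unity. By (\ref{ThetaProd}), for large $K$ the function $(\zeta-\zeta_0)^Ky^{n/2}\Mcal$ is holomorphic in a polydisc around $(\zeta,y,p)=(\zeta_0,0,0)$. We have just shown that each of its Taylor coefficients in $(y,p)$ is divisible by $(\zeta-\zeta_0)^K$. So the principal part of $\Mcal$ at $\zeta_0$ vanishes on an open set of $(\tau,z)$. Its coefficients are meromorphic in $(\tau,z)$, so they vanish identically. This completes the second step.

Third, any point of $\Qb\Lambda$ is a rational multiple of $\omega=c\tau+c'$ for some coprime $c,c'$. By (\ref{MMod}), regularity at this point follows from regularity at a rational point for the modulus $\gamma\tau$. Hence $\Mcal$ has no pole in $\Qb\Lambda$.

\subsection{The closed formula}

The remaining poles are simple, and they lie at
\[
 u_\lambda=\frac{z+\lambda}N,\qquad\lambda\in\Lambda .
\]
Let $R_\lambda$ be the residue of $\Mcal$ at $u_\lambda$, which is that of $G$. From (\ref{GDef}) we read off $R_0=(-1)^{n+1}\vartheta(z)\Phi(z)/N$. By (\ref{ThetaShift}), the spectral flow in $z$ acts as $s^{(n)}_\lambda G=\e{mau}G$. Therefore
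\begin{equation}
 R_\lambda=\frac{(-1)^{n+1}}N\e{-mau_\lambda}\,s^{(n)}_\lambda\big[\vartheta(z)\Phi(z)\big].\label{Residue}
\end{equation}

We use the Kronecker function
\[
 \Kcal(x,v)=\frac{\theta'(0)\,\theta(x+v)}{\theta(x)\,\theta(v)},\qquad
 \Kcal(x+\lambda,v)=\e{-mv}\Kcal(x,v).
\]
It has residue $1$ at $x=0$, and it satisfies $\Kcal(x,v)=\Kcal(v,x)=-\Kcal(-x,-v)$. We claim that
\begin{equation}
 \Mcal(z,u)=\sum_{\lambda\in\Lambda/N\Lambda}R_\lambda\,\Kcal(u-u_\lambda,-az).\label{MClosed}
\end{equation}
Both sides satisfy (\ref{MShift}), and they have the same poles and residues. Their difference is a holomorphic section of a line bundle of degree zero on $\Cb/\Lambda$. This bundle is non-trivial because $az\notin\Lambda$, so the difference vanishes.

In particular, $\Ell_X$ depends only on the weights and the degree, and (\ref{MClosed}) computes it without constructing a resolution. If all the weights equal $1$, one can also obtain the formula by blowing up the origin and applying the residue theorem, as in the compact case \cite{BEHT}. The argument of section \ref{SecPoles} is what handles general weights.

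Setting $u=0$ and using $\Kcal(u_\lambda,az+a\lambda)=\e{-mau_\lambda}\Kcal(u_\lambda,az)$, we obtain
\begin{equation}
 \Mcal(z,0)=\frac{(-1)^n}N\sum_{\lambda\in\Lambda/N\Lambda}s^{(n)}_\lambda
 \left[\frac{\theta(z)\,\theta(az+z/N)}{\theta(az)\,\theta(z/N)}\,\Phi(z)\right].\label{MZero}
\end{equation}

\section{Elliptic genus and geometry}\label{Sec4}

We are ready to compare the two sides. Let $z$ be generic. This suffices, since $\Zcal$ and $\Zh$ are continuous in $z$. Put $\kappa=aN$ and $v=az$, and define
\begin{equation}
 g(u)=\exp\left[-\frac\pi{\tau_2}\,u\,(\kappa\bar u+v-\bar v)\right],\qquad
 \av f=\frac\kappa{\tau_2}\int_\Cb f(u)\,g(u)\,d^2u ,\label{Average}
\end{equation}
where $d^2u$ is the area element. For real $z$ this is the average used in (\ref{Intro}).

Suppose that $f$ is meromorphic with simple poles, and that it is a rational function times a quasi-periodic one. Then $fg$ and $ufg$ are integrable. We have
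\[
 \partial_{\bar u}g=-\frac{\pi\kappa}{\tau_2}\,u\,g,\qquad
 \partial_{\bar u}\frac1{u-u'}=\pi\delta^2(u-u').
\]
Integration by parts gives
\begin{equation}
 \av{uf}=\sum_{u'}g(u')\Res_{u=u'}f .\label{Pompeiu}
\end{equation}
By (\ref{MShift}) and section \ref{SecPoles}, we may take $f=\Mcal/u$, $\Mcal$ and $u\Mcal$. The results are
\begin{equation}
\begin{gathered}
 \av\Mcal=\Mcal(z,0)+\sum_{\lambda\in\Lambda}\frac{R_\lambda\,g(u_\lambda)}{u_\lambda},\\
 \av{u\Mcal}=\sum_{\lambda\in\Lambda}R_\lambda\,g(u_\lambda),\qquad
 \av{u^2\Mcal}=\sum_{\lambda\in\Lambda}u_\lambda R_\lambda\,g(u_\lambda).
\end{gathered}\label{Moments}
\end{equation}

At the poles, $\bar z$ drops out of the weight:
\begin{equation}
 g(u_\lambda)=\exp\left[-\frac{\pi r}{\tau_2}(z+\lambda)(z+\bar\lambda)\right]
 =\e{mau_\lambda}\,e^{-\pi r(z+\lambda)^2/\tau_2}.\label{gPole}
\end{equation}
The second equality uses $\lambda-\bar\lambda=2im\tau_2$. The phase in (\ref{gPole}) cancels the one in (\ref{Residue}), so that
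\begin{equation}
 R_\lambda\,g(u_\lambda)=\frac{(-1)^{n+1}}N\,s^{(n)}_\lambda
 \left[\vartheta(z)\Phi(z)\,e^{-\pi rz^2/\tau_2}\right].\label{Match}
\end{equation}
These are the terms of the worldsheet series (\ref{ZSeries}) and (\ref{ZhSeries}). Moreover, $R_\lambda$ and $u_\lambda$ are holomorphic in $\tau$, while (\ref{gPole}) gives
\[
 \partial_{\bar\tau}\,g(u_\lambda)=\frac{i\pi aN}{2\tau_2^2}\,u_\lambda^2\,g(u_\lambda).
\]
Substituting into (\ref{Moments}), we arrive at the main result. For every $F$ as in section \ref{Sec2},
\begin{align}
 (-1)^n\Zcal(z)&=\Mcal(z,0)-\av\Mcal,\label{Main0}\\
 (-1)^{n+1}\vartheta(z)\Zh(z)&=\sqrt{\frac{aN}{\tau_2}}\ \av{u\Mcal},\label{Main1}\\
 (-1)^{n+1}\partial_{\bar\tau}\Zcal(z)&=\frac{i\pi aN}{2\tau_2^2}\ \av{u^2\Mcal}.\label{Main2}
\end{align}

The width of the Gaussian has a simple geometric origin. For any other value of $\kappa$, the weight $g(u_\lambda)$ acquires the factor $\exp[-\pi(\kappa-aN)|u_\lambda|^2/\tau_2]$, which is not holomorphic in $z$. So the requirement that these weights be holomorphic selects $\kappa=aN$. On the worldsheet, this is the criticality condition $Q^2=2a/N$.

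\subsection{Smoothing and resolution}

We next identify the term $\Mcal(z,0)$. Let $Y$ be a projective $n$-fold with finitely many singular points, each analytically isomorphic to the vertex of a cone as in section \ref{Sec2}. Let $Y'$ be a smoothing of $Y$, that is, a smooth fibre of a flat projective family over a smooth connected curve which also has $Y$ as a fibre. We do not assume that $Y$ is Calabi-Yau.

Let $\Ell(Y')$ be the ordinary elliptic genus, and let $\Ell(Y)$ be the genus of \cite{BL}, both normalized as in (\ref{EllDef}). If $Y$ has a crepant resolution, then $\Ell(Y)$ is the elliptic genus of that resolution. We show that
\begin{equation}
 \Ell(Y')-\Ell(Y)=\sum_{x\in{\rm Sing}\,Y}\Mcal_x(z,0),\label{Transition}
\end{equation}
where $\Mcal_x$ is the function attached to the cone at $x$.

Take the functorial resolution $\Yt\to Y$ \cite{Kol}. Near each singular point it agrees with the functorial resolution of the cone, which is equivariant. Embed the family in a projective space $\Pb$, and put $V_Y=T\Pb|_Y-N_Y$, where $N_Y$ is the normal bundle. Since $Y$ is a local complete intersection and the family is flat, $V_Y$ extends over the nearby fibres and restricts to the tangent bundle of the smooth ones.

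Holomorphic Euler characteristics are constant in a flat family, and the singularities of $Y$ are rational. Hence
\[
 y^{n/2}\Ell(Y')=\chi(Y,\Ecal(V_Y))=\chi(\Yt,\Ecal(V_Y)).
\]
By definition, $y^{n/2}\Ell(Y)=\chi(\Yt,\Ecal(T\Yt)\Dcal)$. The difference is the index of $\Ecal(V_Y)[1-\Ecal(\delta)\Dcal]$, where $\delta$ is now represented by
\[
 T\Yt\longrightarrow T\Pb\longrightarrow N_Y .
\]
This class is supported on the exceptional set. Near a singular point, $V_Y$ is trivial of rank $n$, and the complex differs from the one in (\ref{Complexes}) by an exact summand. By excision, the index is the sum of the local indices (\ref{MIndex}) at $\zeta=1$. This proves (\ref{Transition}).

Together with (\ref{MZero}), this expresses the change of the elliptic genus as a finite sum of theta quotients. The sum also has a worldsheet reading. In Appendix A we prove that
\begin{equation}
 A_\kappa(x)+A_{1/\kappa}(\kappa x)=\Kcal(x,\kappa x).\label{Ewald}
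\end{equation}
Define
\[
 \Zcal^{\rm cig}(z)=\frac1N\sum_{\lambda\in\Lambda/N\Lambda}s^{(n)}_\lambda
 \left[\vartheta(z)A_{1/aN}(az)\,\Phi(z)\right].
\]
We apply (\ref{Ewald}) with $\kappa=aN$ and $x=z/N$, and compare (\ref{ZOrb}), (\ref{MZero}) and (\ref{Main0}). This gives
\begin{equation}
 \Mcal(z,0)=(-1)^n\big(\Zcal+\Zcal^{\rm cig}\big),\qquad
 \av\Mcal=(-1)^n\Zcal^{\rm cig}.\label{TwoCaps}
\end{equation}

For $a=1$, the function $\Zcal^{\rm cig}$ is the genus of the model in which the Liouville theory is replaced by the cigar at level $N$. So the smoothing corresponds to $(-1)^n\Zcal$ and the resolution to $(-1)^{n+1}\Zcal^{\rm cig}$. Their non-holomorphic parts cancel in the difference, which is exactly the geometric quantity (\ref{Transition}). For $a>1$ the identities still hold, but $\Zcal^{\rm cig}$ may have poles in $z$, and we do not claim that it comes from a conformal field theory.

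For $n=2$, the cones are the ADE singularities. Each of them occurs as the only singularity of a surface of high degree in $\Pb^3$. By simultaneous resolution \cite{Bri}, the smoothing and the minimal resolution of this surface have the same Chern numbers. Hence $\Mcal(z,0)=0$, and (\ref{Main0}) becomes
\begin{equation}
 \Zcal=\av{\Ell_X-G}.\label{ALE}
\end{equation}
Here $\Ell_X$ is the equivariant elliptic genus of the ALE space. Equation (\ref{ALE}) thus relates the sigma model genera studied in \cite{HLM,Zhou} to the worldsheet genus, for all ADE types. From (\ref{TwoCaps}) we also get $\Zcal=-\Zcal^{\rm cig}$; compare the self-mirror property found for type A in \cite{AT12}.

\subsection{Hodge numbers and Witten index}

Finally, we recover the observation of \cite{Yam} and extend it to every $F$. Counts of ground states in minimal model examples can be found in \cite{ES04,ABT}.

The spectral numbers $\sigma$ of $F$ are defined, with multiplicity, by
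\[
 \sum_\sigma y^\sigma=\prod_j\frac{y^{r_j}-y}{1-y^{r_j}},
 \qquad\text{so that}\qquad
 \lim_{\tau\to i\infty}\Phi=\sum_\sigma y^{\sigma-\frac{n+1}2}.
\]
Let $B=(X\setminus0)/\Cx$ be the base, and let $M=\{F=1\}$ be the Milnor fibre. We use Steenbrink's theorem \cite{Ste} in the following form. For an integer $p$, the number of $\sigma$ equal to $p$ is $h^{n-p,p-1}_{\rm prim}(B)$. The number of $\sigma$ with $p<\sigma<p+1$ is the Hodge number $h^{n-p,p}$ of the pure part $W_nH^n(M)$.

Take $z$ real and irrational, and let $\tau=i\tau_2\to i\infty$. From (\ref{GDef}),
\[
 R_\lambda=\frac{y^{-m}\vartheta(z)}N\prod_j\frac{\theta(w_ju_\lambda-z)}{\theta(w_ju_\lambda)} .
\]
Its absolute value depends only on $\lambda$ modulo $N\Lambda$, and it stays bounded by (\ref{ThetaProd}). We also have
\[
 g(u_\lambda)=\exp\left[-\pi r\left(m^2\tau_2+(z+b)^2/\tau_2\right)\right].
\]
By (\ref{Match}), the terms with $m\ne0$ in $\Zh$ and $\Zcal$ are therefore $O(\sqrt{\tau_2}\,e^{-\pi r\tau_2})$. In the terms with $m=0$, we may replace $\Phi$ by its limit, with an error $O(\sqrt{\tau_2}\,|q|)$.

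In (\ref{ZhDef}) only $P=0$ survives, and this forces $\sigma\in\Zb$. Thus
\begin{equation}
 \lim_{\tau\to i\infty}\Zh=\sum_{p=1}^nh^{n-p,p-1}_{\rm prim}(B)\,y^{p-\frac{n+1}2}.\label{HodgeB}
\end{equation}

In (\ref{ZSeries}), the terms with $m=0$ tend to
\[
 \frac{\sin\pi z}\pi\sum_\sigma y^{\sigma-\frac{n+1}2}\sum_{b\in\Zb}\frac{\e{b\sigma}}{z+b}.
\]
Here the sum over $b$ is symmetric, and the Gaussian cutoff can be removed by partial summation. This sum equals $\pi y^{1/2+\lfloor\sigma\rfloor-\sigma}/\sin\pi z$ for $\sigma\notin\Zb$, and $\pi\cot\pi z$ for $\sigma\in\Zb$. We obtain
\begin{equation}
 \lim_{\tau\to i\infty}\Zcal=\sum_{p=0}^nh^{n-p,p}\big(W_nH^n(M)\big)\,y^{p-\frac n2}
 +\frac{y^{1/2}+y^{-1/2}}2\lim_{\tau\to i\infty}\Zh .\label{HodgeM}
\end{equation}
The first term contains the vanishing cohomology that was absent in \cite{Yam}. The classes of the base enter with half their weight at each of two adjacent charges.

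At $z=0$, every term of (\ref{ZSeries}) with $\lambda\neq0$ vanishes, because $\Phi$ is entire. The Witten index is therefore
\[
 \Zcal(\tau,0)=\mu=\dim H^n(M).
\]

As a check of section \ref{Sec3}, consider the example of \cite{Yam}, where all the $w_j$ equal $1$. Then $a=n+1-N$ and $\mu=(N-1)^{n+1}$. In the limit $z\to0$ of (\ref{MZero}), the term $\lambda=0$ contributes $(-1)^n\mu\,(1+1/aN)$, and each of the other $N^2-1$ terms contributes $-1/aN$.

On the geometric side, the smoothing replaces the singular point by $M$, whose Euler number is $1+(-1)^n\mu$. The blow-up of the origin has discrepancy $a-1$, so it contributes $\chi(B)/a$, where
\[
 \chi(B)=n+1+\frac{(1-N)^{n+1}-1}N .
\]
The two computations agree:
\[
 (-1)^n\mu\Big(1+\frac1{aN}\Big)-\frac{N^2-1}{aN}=1+(-1)^n\mu-\frac{\chi(B)}a .
\]
For the conifold both sides are $-2$. For the cone over a cubic surface both are $-24$, which (\ref{TwoCaps}) splits as $-(16+8)$.

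\section{Conclusion and discussion}

We have derived a noncompact form of the Landau-Ginzburg/Calabi-Yau correspondence for the elliptic genus. One function $\Mcal$, defined by characteristic classes of the cone and of a resolution, gives the completed genus, the continuum factor and the holomorphic anomaly through (\ref{Main0})--(\ref{Main2}). Its value at $u=0$ gives the change of the elliptic genus under smoothing. The comparison of \cite{Yam} concerned the $q^0$ term of the continuum factor for one family of polynomials. It now holds for the full genus, to all orders, and for every quasi-homogeneous isolated hypersurface singularity at finite distance.

Our proof compares two exact expressions, and it does not derive the Gaussian measure from a sigma model path integral. The form of (\ref{Average}) suggests that $u$ is the holonomy of a gauge field coupled to a St\"uckelberg field, as in \cite{HLM,GuM}. A gauged linear sigma model that produces the difference $\Mcal$ directly would explain (\ref{Main0}) physically.

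Another problem is the meaning of $\Zcal^{\rm cig}$ for $a>1$. If $X$ has a crepant resolution, then (\ref{MIndex}) with $\Dcal=1$ and (\ref{TwoCaps}) suggest that it is the genus of a regular theory, although its noncompact factor alone has poles. We have not constructed such a theory.

The function $\Mcal$ can also be defined for complete intersection singularities, where in general no Landau-Ginzburg description is available. It would be interesting to use its Gaussian moments to look for the worldsheet theory in that case.

\appendix
\section*{Appendix A.\ \ \ Theta functions and a lattice identity}
\setcounter{section}{1}
\setcounter{equation}{0}

The odd theta function is
\begin{equation}
 \theta(x)=-iq^{1/8}e^{\pi ix}\prod_{l\ge1}(1-q^l)\big(1-q^l\e{x}\big)\big(1-q^{l-1}\e{-x}\big).
 \label{ThetaProd}
\end{equation}
It satisfies
\begin{align}
 \theta(x+m\tau+b)&=(-1)^{m+b}q^{-m^2/2}\e{-mx}\theta(x),\label{ThetaShift}\\
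 \theta\Big(\gamma\tau,\frac x\omega\Big)&=\varepsilon(\gamma)\,\omega^{1/2}
 \e{\frac{cx^2}{2\omega}}\theta(\tau,x),\label{ThetaMod}
\end{align}
where $\omega=c\tau+c'$ and $\varepsilon(\gamma)$ is an eighth root of unity.

Identity (\ref{Ewald}) is a form of Kronecker's functional equation \cite{Weil}. At integer level it appears in Sugawara's continuation of the minimal model to negative level \cite{Sug}. We include a proof for all $\kappa>0$. Put $v=\kappa x$, assume $x,v\notin\Lambda$, and compute $\av{\Kcal(x-u,v)}$ in two ways, using (\ref{Average}) with these values of $\kappa$ and $v$.

The function $\Kcal(x-u,v)$ has poles at $u=x+\lambda$ with residues $-\e{mv}$. Also,
\[
 \e{mv}\,g(x+\lambda)=\exp\left[-\frac{\pi\kappa}{\tau_2}\left(x^2+2\bar\lambda x+|\lambda|^2\right)\right].
\]
Applying (\ref{Pompeiu}) to $f=\Kcal(x-u,v)/u$, we get
\begin{equation}
 \av{\Kcal(x-u,v)}=\Kcal(x,v)-A_\kappa(x).\label{FirstWay}
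\end{equation}

On the other hand, $H(s)=e^{\pi v(s-\bar s)/\tau_2}\Kcal(s,v)$ is periodic under $\Lambda$, and it satisfies
\[
 \Big(\partial_{\bar s}+\frac{\pi v}{\tau_2}\Big)H=\pi\sum_\lambda\delta^2(s-\lambda)
 =\frac\pi{\tau_2}\sum_\lambda e^{\pi(\lambda\bar s-\bar\lambda s)/\tau_2}.
\]
Its Fourier coefficients are therefore $1/(v+\lambda)$. As distributions,
\[
 \Kcal(s,v)=\sum_\lambda\frac1{v+\lambda}
 \exp\left[\frac\pi{\tau_2}\big((v+\lambda)\bar s-(v+\bar\lambda)s\big)\right].
\]
We may integrate this term by term against the Gaussian. The result is
\[
 \av{\Kcal(x-u,v)}=\sum_\lambda\frac1{v+\lambda}
 \exp\left[\frac\pi{\tau_2}\Big((v+\lambda)\bar x-(v+\bar\lambda)x-\frac{|v+\lambda|^2}\kappa\Big)\right].
\]
For $x=v/\kappa$, the exponent equals $-\pi(v^2+2\bar\lambda v+|\lambda|^2)/\kappa\tau_2$, so the sum is $A_{1/\kappa}(v)$. Comparison with (\ref{FirstWay}) proves (\ref{Ewald}).

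\end{document}
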